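\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\qed}{\hfill $\square$\par\medskip}
\newcommand{\hb}{\bar{h}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\La}{{\rm La}}
\newcommand{\lanp}{\La(n,P)}
\newcommand{\nchn}{\binom{n}{\lfloor n/2\rfloor}}
\newcommand{\Remark}{\noindent{\bfseries Remark.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\em Proof.}}{\qed}

\begin{document}
\title{Merged Levels and Lubell-bounded Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lanp$ be the maximum number of subsets of an $n$-set that can be chosen without forming a copy of the poset $P$. Griggs and Li proved that if $P$ is centrally L-bounded, this maximum is attained by the $e(P)$ middle levels for all $n\ge e(P)+3$. We give a short proof with no case analysis: once the two lowest levels are merged, and likewise the two highest, an LYM inequality holds for every $P$-free family. We also derive all four parts of their classification of fan posets from one estimate, without the Harp Theorem. Finally, merging more levels determines $\lanp$ and the extremal families for every L-bounded poset and all large $n$, which answers a question of Griggs and Li.
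\end{abstract}

\section{Introduction}\label{sec:Intro}

Write $\B_n$ for the lattice of subsets of $[n]=\{1,\ldots,n\}$. Its {\em levels} are the families $\binom{[n]}{i}$. A family $\F\subseteq\B_n$ {\em contains} a finite poset $P$ if some injection $P\to\F$ preserves order, and otherwise $\F$ is {\em $P$-free}. The maximum size of a $P$-free family in $\B_n$ is denoted $\lanp$.

Let $\B(n,k)$ be a union of $k$ middle levels, and let $\Sigma(n,k)$ be its size, the sum of the $k$ largest binomial coefficients of order $n$. Let $e(P)$ be the largest $k$ for which $k$ consecutive levels of a Boolean lattice never contain $P$. Then $\lanp\ge\Sigma(n,e(P))$, and the theorems of Sperner~\cite{Spe} and Erd\H{o}s~\cite{Erd} say that equality holds when $P$ is a chain. It was conjectured~\cite{Buk,GriLiLu,GriLu} that $\pi(P):=\lim_{n\to\infty}\lanp/\nchn$ always exists and equals $e(P)$. Bukh~\cite{Buk} proved this for trees. Ellis, Ivan, and Leader~\cite{EllIvaLea} disproved it in general, and Tompkins~\cite{Tom} recently showed that it fails even for the diamond.

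Sufficient conditions for $\pi(P)=e(P)$ are therefore of interest. Griggs and Li~\cite{GriLi} gave a hierarchy of them, defined through the Lubell function. Our subject is the main theorem on this hierarchy~\cite[Theorem 3.2]{GriLi}: a {\em centrally L-bounded} poset has $\lanp=\Sigma(n,e(P))$ for all $n\ge e(P)+3$.

The hypothesis says nothing directly about families containing $\emptyset$ or $[n]$, and these two sets are the whole difficulty. For the butterfly poset, Gerbner observed that $\emptyset$ can be exchanged for a singleton missing from the family (see the remark in~\cite[Section 1]{DebKatSwa}). The proof of Griggs and Li, the only one we know for the general theorem, makes this exchange in a family of maximum size, after showing that a singleton is indeed missing. That requires a division according to which of $\emptyset,[n]$ are present, auxiliary estimates involving $\Sigma(n,e-1)$, and a separate argument for $n=4$, $e=1$.

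We keep Gerbner's exchange, but we never need to know whether a singleton is missing. The new step is to count $\emptyset$ and the singletons as one block of $n+1$ sets, and to do the same at the top. This gives one inequality, valid for all $P$-free families. It also explains the condition $n\ge e+3$, since $n-3$ is the number of levels left unmerged.

Section~\ref{sec:LUB} has the definitions and a standard counting lemma, and Section~\ref{sec:CLB} proves the main theorem. In Section~\ref{sec:FAN} we shorten the proof of the other principal result of~\cite{GriLi}, the classification of fans. Section~\ref{sec:MLB} extends the merging argument to all L-bounded posets and answers~\cite[Question 8.4]{GriLi}. Neither of these two sections is needed for the main theorem, and no result of~\cite{GriLi} or~\cite{GriLiLu} is assumed anywhere.

\section{The Lubell Function and Densities}\label{sec:LUB}

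Give each set $F\in\B_n$ the {\em weight} $1/\binom{n}{|F|}$, the probability that a random full chain passes through it~\cite{Lub}. The {\em Lubell function} $\hb(\F)$ is the total weight of $\F$, that is, the expected number of members of $\F$ on the chain.

The following terms are from~\cite{GriLi}. A poset $P$ is {\em $m$-L-bounded} if $\hb(\F)\le e(P)$ for every $n$ and every $P$-free $\F\subseteq\B_n$ whose members have sizes in $[m,n-m]$. The cases $m=0$ and $m=1$ are called {\em uniformly} and {\em centrally L-bounded}, and {\em L-bounded} means $m$-L-bounded for some $m$. The poset is {\em lower-L-bounded} if, for each fixed $\beta\in(\frac12,1)$, the $P$-free families of sets of size less than $\beta n$ have Lubell function at most $e(P)+o(1)$ as $n\to\infty$. The dual notion is {\em upper-L-bounded}.

The {\em density} of $\F$ in a nonempty family $\mathcal{X}$ is $|\F\cap\mathcal{X}|/|\mathcal{X}|$, so $\hb(\F)$ is the sum of the densities of $\F$ in the levels. The usual passage from $\hb(\F)$ to $|\F|$ (cf.~\cite[Lemma 3.2]{GriLiLu}) works for any partition.

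\begin{lemma}\label{lem:blocks}
Partition $\B_n$ into blocks of sizes $b_1\ge\cdots\ge b_r$, and let $e\le r$ be a nonnegative integer. If the densities $x_i$ of $\F$ in the blocks have sum at most $e$, then $|\F|\le b_1+\cdots+b_e$.
\end{lemma}

\begin{proof}
This is trivial for $e=0$. For $e\ge1$, since $0\le x_i\le1$,
\begin{equation}\label{eq:blocks}
|\F|=\sum_i(b_i-b_e)x_i+b_e\sum_i x_i\le\sum_{i\le e}(b_i-b_e)+eb_e,
\end{equation}
which is the stated bound.
\end{proof}

\section{Centrally L-bounded Posets}\label{sec:CLB}

Here is the main theorem with its new proof.

\begin{theorem}\label{thm:CLB}{\rm\cite{GriLi}}
If $P$ is centrally L-bounded, $e=e(P)$, and $n\ge e+3$, then $\lanp=\Sigma(n,e)$. In particular, $\pi(P)=e$.
\end{theorem}

\begin{proof}
Partition $\B_n$ into two {\em end blocks}, the $n+1$ sets of size at most $1$ and the $n+1$ sets of size at least $n-1$, together with the $n-3\ge e$ levels between them. Any such level has at least $\binom n2>n+1$ sets, so the $e$ largest blocks have total size $\Sigma(n,e)$.

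Let $\F$ be any $P$-free family, and form $\G$ from it as follows. If $\emptyset\in\F$, remove it and add a missing singleton, if there is one. Do the same with $[n]$ and the $(n-1)$-sets. Undoing the exchanges only shrinks a minimal member of $\G$ and enlarges a maximal one, so it gives an order-preserving injection $\G\to\F$. Thus $\G$ is $P$-free. It avoids $\emptyset$ and $[n]$, so $\hb(\G)\le e$.

If $\F$ has $t$ sets in an end block, then $\G$ has $\min\{t,n\}$ sets there, each of weight $1/n$, and
\[
\frac{t}{n+1}\le\frac{\min\{t,n\}}{n}.
\]
Elsewhere $\F$ and $\G$ agree. Hence the densities of $\F$ in the blocks sum to at most $\hb(\G)\le e$, and Lemma~\ref{lem:blocks} gives $|\F|\le\Sigma(n,e)$. The family $\B(n,e)$ attains this bound, and $\Sigma(n,e)\sim e\nchn$.
\end{proof}

\Remark The weaker properties in the hierarchy imply $\pi=e$ by plain deletion, as in~\cite{GriLi}. If $P$ is $m$-L-bounded, deleting the sets with sizes outside $[m,n-m]$ and applying Lemma~\ref{lem:blocks} to the levels gives $\lanp\le\Sigma(n,e)+2\sum_{i<m}\binom ni$. If $P$ is lower-L-bounded, delete the $o\big(\nchn\big)$ sets of size at least $2n/3$ and use $|\F|\le\hb(\F)\nchn$ on the rest. The upper-L-bounded case is dual.

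\section{Fans}\label{sec:FAN}

For $\ell_1\ge\cdots\ge\ell_k\ge2$, put $a_i=\ell_i-1$. The {\em fan} $P=\V(\ell_1,\ldots,\ell_k)$ consists of one element lying below $k$ disjoint, mutually incomparable chains of sizes $a_1,\ldots,a_k$. We have $e(P)=a_1$, since $a_1$ levels contain no chain of size $\ell_1$, while the lowest $a_1+1$ levels of $\B_n$ contain $P$ once $n\ge\sum a_i$.

The classification of fans in~\cite[Theorem 5.1]{GriLi} has four parts. There the first is deduced from the Harp Theorem of~\cite{GriLiLu}, and each of the others has its own argument, in which chains are removed while a Lubell function is tracked. We use the same tools, the min partition and greedy removal of chains, but only once, and we estimate only at the step where the greedy process stops.

\begin{lemma}\label{lem:fan}
Let $m\ge0$, and let $\F\subseteq\B_n$ be a $\V(\ell_1,\ldots,\ell_k)$-free family of sets of size at most $n-m$. Put $\delta=1$ if $m=0$, and $\delta=0$ otherwise. Then $\hb(\F)\le\max\{a_1,c_2,\ldots,c_k\}$, where
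\[
c_j=a_j+\delta+\frac{a_1+\cdots+a_{j-1}}{a_1+m}.
\]
\end{lemma}

\begin{proof}
Full chains that miss $\F$ contribute nothing, so condition on the smallest member $A$ of $\F$ on the random chain. Above $A$ the chain is a uniformly random full chain of the interval $[A,[n]]\cong\B_d$, where $d=n-|A|$. It therefore suffices to bound the weight of $\F\cap[A,[n]]$ in this interval.

From the members of $\F$ strictly above $A$, remove disjoint chains of sizes $a_1,a_2,\ldots$ for as long as possible. Since $\F$ avoids the fan, some step $j\le k$ fails. What remains, including $A$, has no chain of more than $a_j$ sets, and so has weight at most $a_j$. If $j=1$, we are done. Otherwise the first chain shows that $d\ge a_1+m$. Each of the $a_1+\cdots+a_{j-1}$ removed sets has weight at most $1/d$, except for $[n]$, which has weight $1$ and can occur only if $m=0$. The total is at most $c_j$.
\end{proof}

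\begin{theorem}\label{thm:fan}{\rm\cite{GriLi}}
The fan $P=\V(\ell_1,\ldots,\ell_k)$ is
\begin{description}
\item{(i)} uniformly L-bounded, if $k=1$ or $\ell_1-1>\ell_2>\cdots>\ell_k$;
\item{(ii)} centrally L-bounded, if $\ell_1>\cdots>\ell_k$;
\item{(iii)} L-bounded, if $\ell_1>\ell_2$;
\item{(iv)} lower-L-bounded but not L-bounded, if $\ell_1=\ell_2$.
\end{description}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:fan} with the values of $m$ below. The table gives upper bounds valid for $2\le j\le k$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|ccc|c}
 & m & a_j & \delta & \text{fraction} & c_j\\ \hline
\text{(i)} & 0 & a_1-j & 1 & j-1 & a_1\\
\text{(ii)} & 1 & a_1-j+1 & 0 & j-1 & a_1\\
\text{(iii)} & a_2+\cdots+a_k & a_1-1 & 0 & 1 & a_1\\
\text{(iv)} & \lceil(1-\beta)n\rceil & a_1 & 0 & |P|/m & a_1+o(1)
\end{array}
\]
For the negative claim in (iv), we use the example from~\cite{GriLi}. Given $m$, take the levels $m,\ldots,m+a_1-1$ of $\B_{2m+a_1}$ and one set $S$ of size $m+a_1$. The Lubell function exceeds $a_1$. Every chain of size $\ell_1$ in this family ends at $S$, whereas $P$ has two such chains with different tops. So the family is $P$-free, and $P$ is not $m$-L-bounded.
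\end{proof}

\Remark For $\V(3,2,\ldots,2)$ with $m+1$ twos, $m\ge1$, the lemma gives $c_j\le 1+\frac{m+2}{m+2}=2$. This recovers the $m$-L-boundedness proved separately in~\cite[Theorem 5.3]{GriLi}.

\section{Exact Results for L-bounded Posets}\label{sec:MLB}

Griggs and Li asked whether every L-bounded poset has $\lanp=\Sigma(n,e)$ for large $n$, and whether the middle levels are then the only extremal families~\cite[Question 8.4]{GriLi}. Both answers are yes. For $n>2m$, let the end blocks now consist of the sets of size at most $m$ and the sets of size at least $n-m$. Each has size $T:=\sum_{i\le m}\binom ni$. The remaining blocks are the levels between them.

\begin{proposition}\label{prop:merged}
If $P$ is $m$-L-bounded and $n>2m$, then the densities of any $P$-free family $\F\subseteq\B_n$ in these blocks sum to at most $e(P)$.
\end{proposition}

\begin{proof}
Send each member of $\F$ in the lower end block to a random superset of size $m$, and each member in the upper end block to a random subset of size $n-m$, uniformly and independently. Fix the other members, and let $\G$ be the image of $\F$. Choosing one preimage for each member of $\G$ only shrinks minimal members and enlarges maximal ones. As before, $\G$ is $P$-free and $\hb(\G)\le e(P)$. By symmetry it remains to show that if $\F$ has $t$ sets in the lower end block, then the expected density of $\G$ in level $m$ is at least $t/T$.

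For an $m$-set $S$, let $w_S$ be the expected number of sets sent to $S$, so that $\sum_S w_S=t$. If $\F$ contained the whole block, every $w_S$ would equal $\rho:=T/\binom nm$. Thus $w_S\le\rho$, and $w_S\le\rho-1$ if $S\notin\F$. In the latter case independence gives
\[
\Pr(S\in\G)\ge1-\exp(-w_S)\ge\frac{w_S}{1+w_S}\ge\frac{w_S}{\rho}.
\]
If $S\in\F$, then $\Pr(S\in\G)=1\ge w_S/\rho$ as well. Sum over $S$ and divide by $\binom nm$.
\end{proof}

If $e(P)=0$, the proposition forces $\F$ to be empty. Otherwise the next theorem applies, as its conditions hold for all $n$ that are large in terms of $m$ and $e$. For $m=0$ its conclusion is due to Griggs, Li, and Lu~\cite[Lemma 3.3]{GriLiLu}, whose idea of applying the hypothesis inside an interval we borrow.

\begin{theorem}\label{thm:MLB}
Let $P$ be $m$-L-bounded, with $e=e(P)\ge1$. Suppose $n>e+4m$ and $\binom{n}{\lfloor(n+e)/2\rfloor}>T$. Then $\lanp=\Sigma(n,e)$, and every $P$-free family of this size is $\B(n,e)$.
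\end{theorem}

\begin{proof}
The $e$-th largest level has size $M:=\binom{n}{\lfloor(n+e)/2\rfloor}>T$, so the $e$ largest blocks are $e$ middle levels. Proposition~\ref{prop:merged} and Lemma~\ref{lem:blocks} give $\lanp=\Sigma(n,e)$.

Let $\F$ be extremal. Equality holds in~(\ref{eq:blocks}), so $\F$ contains every block larger than $M$, misses every block smaller than $M$, and has density sum $e$. If $n+e$ is odd, this says $\F=\B(n,e)$. Otherwise $n=2s+e$ with $s>2m$. Then $\F$ consists of the $e-1$ levels strictly between $s$ and $n-s$, and parts of the levels $s$ and $n-s$ with densities $x_0$ and $1-x_0$. We must show that $x_0\in\{0,1\}$.

For disjoint $C,D\subseteq[n]$, each of size at most $s$, let $x(C,D)$ and $y(C,D)$ be the densities of $\F$ among the $s$-sets and the $(n-s)$-sets of the interval $[C,[n]\setminus D]$. If $|C|,|D|\le s-m$, then $\F$ misses the lowest $m$ and highest $m$ levels of this interval, and $m$-L-boundedness gives $x+y+(e-1)\le e$. By symmetry, the average of $x+y$ over all pairs $(C,D)$ of given sizes is $1$. Hence
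\begin{equation}\label{eq:one}
x(C,D)+y(C,D)=1\qquad\text{whenever }|C|,|D|\le s-m.
\end{equation}
Also, if $|C|+|D|<s$ and $i\notin C\cup D$, sorting the $s$-sets by whether they contain $i$ gives
\begin{equation}\label{eq:split}
x(C,D)=p\,x(C\cup\{i\},D)+(1-p)\,x(C,D\cup\{i\}),
\end{equation}
where $p=\frac{s-|C|}{n-|C|-|D|}\in(0,1)$. The same identity holds for $y$, with $q=\frac{n-s-|C|}{n-|C|-|D|}\ne p$ in place of $p$.

We claim that $x(C,D)=x_0$ whenever $U=C\cup D$ has at most $s$ elements. We use induction on $|U|$, as one does for the intersection numbers of a design; the case $U=\emptyset$ is trivial. By~(\ref{eq:split}) and the induction hypothesis, moving one element between the two parts of $U$ preserves the property $x=x_0$. So it suffices to find one partition of $U$ with this property. Pick $i\in U$, and split $U\setminus\{i\}$ into $C$ and $D$ with $|C|,|D|\le s/2<s-m$. Then~(\ref{eq:one}) holds for all three pairs in~(\ref{eq:split}). Adding~(\ref{eq:split}) to its counterpart for $y$ yields
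\[
(p-q)\big(x(C\cup\{i\},D)-x(C,D\cup\{i\})\big)=0.
\]
Both values therefore equal $x(C,D)=x_0$, which proves the claim.

Finally, for any $s$-set $C$ we get $x_0=x(C,\emptyset)\in\{0,1\}$.
\end{proof}

\section{Concluding Remarks}\label{sec:REM}

The range $n\ge e+3$ in Theorem~\ref{thm:CLB} cannot be extended to $n=e+2$. The fan $\V(3,2,2)$ has $e=2$ and is centrally L-bounded by Lemma~\ref{lem:fan}. The eleven subsets of $[4]$ of size at least two avoid it, since none of them has four proper supersets, and yet $\Sigma(4,2)=10$.

For centrally L-bounded posets, Theorem~\ref{thm:MLB} identifies the extremal families when $n\ge e+5$. Its proof also covers $n=e+3$, since for odd $n+e$ it uses only $n>2m$ and $M>T$. One value remains.

\begin{question}
If $P$ is centrally L-bounded and $n=e(P)+4$, is $\B(n,e(P))$ the only kind of $P$-free family of size $\lanp$?
\end{question}

\end{document}
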